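\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4-2}
\def\br{{\bf r}}
\def\ms{\mathrm{s}}
\def\md{\mathrm{d}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\bE{\mathbb{E}}

\begin{document}
\title{Atomic Josephson Parametric Amplifier with Unbounded Vortex-Free Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recently proposed atomic Josephson parametric amplifier takes the barrier position as its signal and the barrier height as its pump. In classical-field simulations its gain is limited by vortex nucleation. We prove that the same two controls give arbitrarily large gain without vortices when the device is operated as a weakly pumped, pulsed amplifier. For the interacting two-dimensional lattice gas with all modes retained, we derive a linear input-output relation with a rigorous error bound. In classical-field dynamics the vortex-free gain grows as the inverse square of the signal amplitude. In the exact quantum dynamics of $N$ atoms, at fixed lattice and mean-field interaction, the gain reaches a value proportional to $N$ while the added noise remains an arbitrarily small fraction of the quantum noise of the input. No pump can improve either scaling. We also construct a shaped pump that emits no sound into the reservoirs.
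\end{abstract}
\maketitle

An oscillator whose stiffness is modulated at twice its frequency amplifies one of its quadratures, ideally without adding noise \cite{Caves}. Superconducting Josephson circuits come close to this ideal \cite{Yurke,Castellanos}. Their nonlinearity also limits the usable gain, and designs that suppress it remain under study \cite{Yanik,WangLu}.

Josephson junctions of ultracold atoms \cite{Albiez,Luick} can now be driven with programmable barriers \cite{DelPace,Bernhart}. Modulating the tunneling at twice the plasma frequency has been studied as a route to squeezing \cite{Grond,Jaeger}, and squeezing dynamics has been observed in a multimode junction \cite{Zhang}. Singh, Amico, and Mathey \cite{SAM} proposed to use such a junction as a Josephson parametric amplifier (JPA). They measured its gain by $G_\ms=S_\omega(A_\md)/S_\omega(0)-1$, where $S_\omega(A_\md)$ is the spectral power of the imbalance at the signal frequency $\omega_\ms$ for pump depth $A_\md$. In their simulations $G_\ms$ rises with $A_\md$ and then falls as phase slips create vortices, which they identify as the limit on the gain. Their circuit model has a ceiling even for an infinitesimal signal. We show in the End Matter that in its nondegenerate regime
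\begin{equation}\label{eq:ceiling}
G_\ms+1\le\frac{1+\omega_\ms^2/\omega_c^2}{1-A_\md^2},
\end{equation}
where $\omega_c$ is the critical current divided by $\hbar$ times the conductance. For their parameters and $A_\md=0.9$ this gives $G_\ms\lesssim4.3$.

Here we prove that the junction itself has no such ceiling. A weak resonant pump makes the plasma mode grow exponentially, and the imbalance is read out at the end of the pulse, as in a superregenerative receiver \cite{Armstrong}. The difficulty is that high gain takes a long time, during which the pump acts on every sound mode and nonlinear errors are amplified too. We show that distortion and vortex formation are controlled by the size of the \emph{output} alone, however large the gain. Gaussian approximations are known to hold for fixed times \cite{Hepp} and for times logarithmic in the semiclassical parameter \cite{CR,BGP}, and unstable condensates leave mean-field theory on that scale \cite{HanWu}. An optimal gain requires control up to a macroscopic output, which our estimates provide.

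{\it System and protocol.}---
As in Ref.~\cite{SAM}, we discretize a two-dimensional Bose gas on a lattice of $M=N_xN_y$ sites $\br=(x,y)$. We take reflecting walls, even $N_x\ge4$, and $x=\pm\frac12,\dots,\pm\frac{N_x-1}{2}$. With $\hbar=1$,
\begin{align}\label{eq:H}
\hat H={}&J\sum_{\langle\br\br'\rangle}(\hat\psi_\br-\hat\psi_{\br'})^\dagger(\hat\psi_\br-\hat\psi_{\br'})\nonumber\\
&+\sum_\br\Big[V_\br(t)\hat n_\br+\frac U2\hat n_\br(\hat n_\br-1)\Big].
\end{align}
The atom number is $N$, and $g=U(N+M)>0$ is held fixed as $N$ varies. The classical-field dynamics is
\begin{equation}\label{eq:GP}
i\dot\psi_\br=(-J\Delta+V_\br+g|\psi_\br|^2)\psi_\br,\quad \sum_\br|\psi_\br|^2=1,
\end{equation}
and we write $\psi=\sqrt p\,e^{i\theta}$. The potential is
\begin{equation}
V_\br(t)=V_0\,v\big(x-x_\ms(t)\big)+V^{\rm P}_\br(t),\quad v(x)=e^{-2x^2/w^2}.
\end{equation}
The signal $x_\ms(t)$ is any continuous displacement with $|x_\ms|\le x_1\le1$. The output is the imbalance $\hat z=(\hat N_L-\hat N_R)/N$.

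Let $\psi^0=\sqrt{p^0}$ be the ground state of Eq.~(\ref{eq:GP}) with a static barrier, and $\mu$ its chemical potential. The plasma mode is the lowest Bogoliubov mode that is odd in $x$ and uniform in $y$. Its frequency is $\omega_0$. The pump has a fixed small amplitude $A$ and a waveform $f(t)$. This waveform is ramped on during $0\le t\le\tau=\pi/\omega_0$ and equals $\pm\sin2\omega_0t$ afterwards. We treat two pumps.

The \emph{height pump} is $V^{\rm P}=Af(t)\,v(x-x_\ms)$. It uses only the controls of Ref.~\cite{SAM}. Its ramp is chosen so that no free sound is left behind (see End Matter).

The \emph{shaped pump} is fully explicit. Label the $x$ links by their integer midpoints, and let $\nabla F(x)=F(x+\frac12)-F(x-\frac12)$. Choose a nonzero odd function $h(x)$ on the links, nonnegative for $x>0$, supported near the barrier, and zero at the walls. Take any smooth ramp with $f(0)=\dot f(0)=0$, and set
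\begin{equation}\label{eq:shape}
\bar p=p^0+Af\,\nabla h,\qquad \sin\nabla\bar\theta=-A\dot fh/\bar\kappa .
\end{equation}
Here $\bar\kappa=2J\sqrt{\bar p_\br\bar p_{\br'}}$ on the link $\br\br'$, and $\bar\theta=0$ at the walls. Define $V^{\rm P}$ by
\begin{align}\label{eq:VP}
V_0v+V^{\rm P}_\br={}&\mu-\dot{\bar\theta}_\br-g\bar p_\br\nonumber\\
&-J\sum_{\br'\sim\br}\Big[1-\sqrt{\bar p_{\br'}/\bar p_\br}\cos(\bar\theta_\br-\bar\theta_{\br'})\Big].
\end{align}
Equation~(\ref{eq:shape}) enforces the continuity equation and Eq.~(\ref{eq:VP}) the phase equation. Hence $\sqrt{\bar p}\,e^{i\bar\theta-i\mu t}$ solves Eq.~(\ref{eq:GP}) exactly for $x_\ms=0$. This is an application of fast-forward inverse engineering \cite{MN,MR}. Since $\bar\theta$ is even, it vanishes on both sides of the support of $h$. The pump is therefore local, and the reservoirs remain at rest.

The initial state is arbitrary. We measure its noise by
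\begin{equation}
s^4=\langle(\hat N_++M)^2\rangle/(N+M)^2,
\end{equation}
where $\hat N_+$ counts the atoms outside $\psi^0$. A pure condensate has $s^2=M/(N+M)$. For a classical ensemble, $s^4$ is the mean of $(1-|\langle\psi^0,\psi\rangle|^2)^2$.

We say that a field has a \emph{defect} if it vanishes on a site or if its phase changes by at least $\pi/2$ along a link. A field without defects has no winding around any plaquette, and cannot undergo a phase slip while it stays free of them. In the quantum case, probabilities for the field refer to the Husimi distribution.

{\it Characterization of the JPA dynamics.}---
Write $\|\hat O\|=\langle\hat O^2\rangle^{1/2}$ for the root mean square in the initial state. Constants $C$ may depend on the lattice, the barrier, $g$, and the pump. They never depend on $N$, $t$, the signal, or the initial state.

{\bf Theorem.} {\it Fix the lattice and either pump. For almost every $(V_0,w,g)\in(0,\infty)^3$ and every sufficiently small $A>0$, there are a rate $\lambda=A|\gamma|+O(A^2)>0$, functions
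\[
c(t)=\cos\omega_0t+O(A),\quad b(t)=-b_0\sin\omega_0t+O(A)
\]
with $b_0>0$, and a one-body observable $\hat X$ with the following properties. Up to $O(A)$, $\hat X$ is the plasma-mode part of the initial imbalance. Set
\[
\cG=e^{2\lambda t},\qquad \sigma=\sqrt{\cG}\,(s+x_1).
\]
(a) For all $t\ge0$, the Heisenberg operator generated by Eq.~(\ref{eq:H}) satisfies
\begin{align}
\hat z(t)&=\sqrt{\cG}\,c(t)\Big[\hat X+\!\int_0^t\!e^{-\lambda t'}b(t')x_\ms(t')\,\md t'\Big]+\hat R,\label{eq:IO}\\
\|\hat R\|&\le C\sigma\big(\sigma+\cG^{-1/4}\big).\label{eq:R}
\end{align}
(b) The probability of a defect at time $t$ is at most $C\sigma^4$.\\
(c) Statement (a) also holds for any ensemble evolved with Eq.~(\ref{eq:GP}). There, $C\sigma^4$ bounds the probability of a defect at any time in $[0,t]$.}

The coefficient $\gamma$ is given in Eq.~(\ref{eq:gamma}), and the proof is in the End Matter. The output scale is $\sigma$, and the error relative to it is $C(\sigma+\cG^{-1/4})$. At fixed $\sigma$, raising the gain worsens neither the error bound nor the defect bound. This has three consequences.

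First, vortices do not cap the gain. Consider the classical field with $s=0$. No defect ever forms as long as $\sigma$ is below a fixed threshold, that is, for gains up to $C^{-1}x_1^{-2}$. The same scaling holds for the figure of merit of Ref.~\cite{SAM}. For $x_\ms=x_1\sin\omega_\ms t$ with $\omega_\ms=\omega_0+\lambda$, and a sampling window of length $1/\lambda$ at the end of the pulse, we obtain
\begin{equation}\label{eq:Gs}
C^{-1}x_1^{-2}\le G_\ms\le Cx_1^{-2}\qquad(x_1\to0)
\end{equation}
without any defect. The upper bound holds for every pump. In a classical Gibbs ensemble at temperature $T$, Laplace's method gives $s^2=O(k_{\rm B}T/N)$. The admissible gain is then of order $\min(x_1^{-2},N/k_{\rm B}T)$.

Second, the amplifier is quantum limited up to the largest possible order of gain. For a pure condensate, $\hat X$ has a variance proportional to $1/N$. Take $x_1=O(N^{-1/2})$. The term $\hat R$ is the only noise added in Eq.~(\ref{eq:IO}). Referred to the input at a maximum of $|c(t)|$, and divided by the input quantum noise, it is at most
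\begin{equation}
C\big(\sqrt{\cG/N}+\cG^{-1/4}\big).
\end{equation}
This is below any given $\eta>0$ throughout $C\eta^{-4}\le\cG\le C^{-1}\eta^2N$. Atom counting with a fractional resolution independent of $N$ can thus resolve the quantum noise of the input.

No protocol achieves a better scaling. Displace the input by $e^{-iaN\hat P}$, where $\hat P$ is the one-body quadrature conjugate to $\hat X$, so that $\|\hat P\|\le CN^{-1/2}$. For any later evolution, $\hat z^2\le1$ and the Cauchy-Schwarz inequality give, at $a=0$,
\begin{equation}
|\partial_a\langle\hat z(t)\rangle|=N|\langle[\hat P,\hat z(t)]\rangle|\le2N\|\hat P\|\le C\sqrt N .
\end{equation}
The power gain is therefore at most $CN$.

Third, gain costs no bandwidth. For $x_\ms=x_1\sin[(\omega_0+\delta)t+\varphi]$ with $|\delta|\lesssim\lambda$, the integral in Eq.~(\ref{eq:IO}) tends to
\begin{equation}\label{eq:band}
-\frac{b_0x_1}{2}\,{\rm Re}\,\frac{e^{i\varphi}}{\lambda-i\delta}+O(x_1),
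\end{equation}
where the last term is uniform as $A\to0$. The half-width is $\lambda$ at every gain.

As an estimate of the time scale, keeping only the modulation $\delta I_c$ of the critical current in Eq.~(\ref{eq:gamma}) gives the familiar rate $\lambda\approx\omega_0\delta I_c/4I_c$. At the plasma frequency of Ref.~\cite{SAM}, $39.4$~Hz, a $10\%$ modulation would give $\cG=100$ after about 15 plasma periods.

{\it Conclusions and outlook.}---
We have shown that vortex nucleation restricts the output amplitude of an atomic JPA and leaves its gain unrestricted. The attainable gain scales as $x_1^{-2}$ for the classical field and as $N$ for the quantum gas, and both laws are optimal. The proof uses no two-mode, circuit, or truncated Wigner approximation.

The amplifier is pulsed and phase sensitive. The theorem concerns weak pumps and small outputs, so it does not conflict with the strongly driven simulations of Ref.~\cite{SAM}. We have not computed its constants, which depend on the lattice and grow near the excluded resonances. The quantum statement is informative only for $N\gg M$, whereas those simulations have $N\approx1.4M$. The optimal prefactor and a continuum version remain open.

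\clearpage
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{End Matter}

{\it Plasma mode.}---
Equation~(\ref{eq:GP}) reads $\dot p=\partial_\theta E$, $\dot\theta=-\partial_pE$, with
\[
E=\sum_{\rm links}\big[J(p_\br+p_{\br'})-\kappa\cos\nabla\theta\big]+\sum_\br\Big(Vp+\frac g2p^2\Big)
\]
and $\kappa=2J\sqrt{p_\br p_{\br'}}$. At $\theta=0$ this is strictly convex in $p$, with infinite inward slope at the boundary of the simplex. The ground state is therefore unique, positive, even in $x$, and uniform in $y$.

Let $\xi=(\delta p,\delta\theta)$ be the deviation from a solution $(\bar p,\bar\theta)$, with $\sum\delta p=0$ and $\delta\theta$ taken modulo constants. Put $u=\delta p/\bar p$, and let $[u]$ be its average over the two ends of a link. The quadratic part of $E$ is
\begin{align}\label{eq:E2}
E_2=\sum_{\rm links}\Big\{&\bar\kappa\cos\nabla\bar\theta\,\Big(\frac{(\nabla\delta\theta)^2}{2}+\frac{(\nabla u)^2}{8}\Big)\nonumber\\
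&+\bar\kappa\sin\nabla\bar\theta\;[u]\,\nabla\delta\theta\Big\}+\frac g2\sum\delta p^2 .
\end{align}
At the ground state, $E_2=\frac12\delta\theta\cdot K\delta\theta+\frac12\delta p\cdot W\delta p$. Here $K$ is the positive graph Laplacian with weights $\kappa$, and $W=g+\frac14(p^0)^{-1}K(p^0)^{-1}$. Both forms are positive definite on the constrained spaces, even at $g=0$. By the implicit function theorem, $p^0$ is analytic in $(V_0,w,g)$.

The normal modes obey $K\vartheta_j=\omega_j\nu_j$, $W\nu_j=\omega_j\vartheta_j$, and $\nu_j\cdot\vartheta_k=\delta_{jk}$. With $\delta p=\sum q_j\nu_j$ and $\delta\theta=\sum\pi_j\vartheta_j$, we have $E_2=\sum\omega_j|a_j|^2$, where $a_j=(q_j+i\pi_j)/\sqrt2$.

Restrict $K$ and $W$ to odd, $y$-uniform functions, viewed on the left half of the lattice. They become irreducible positive definite matrices with nonpositive off-diagonal entries, so their inverses have positive entries. The Perron-Frobenius theorem for $W^{-1}K^{-1}$ shows that $\omega_0$ is simple in this sector, hence analytic in the parameters, and that $\nu_0>0$ for $x<0$. Since $v'>0$ there too,
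\begin{equation}
z_0=2\sum_{x<0,\,y}\nu_0>0,\qquad b_0=z_0V_0\,\nu_0\cdot v'>0 .
\end{equation}

{\it Reference trajectory.}---
For $x_\ms=0$ we need an even, $y$-uniform solution that starts at $\psi^0$, stays within $O(A)$ of it, and is $\tau$-periodic for $t\ge\tau$ up to a global phase. For the shaped pump this is Eq.~(\ref{eq:shape}). For the height pump we assume:

(H) The even, $y$-uniform modes have distinct frequencies, none a multiple of $2\omega_0$, and each has $\nu_j\cdot v\ne0$.

In this invariant sector the period map at $A=0$ then has no multiplier equal to one. The implicit function theorem gives a periodic orbit, analytic in $A$. To first order it has the form (\ref{eq:shape}), with an odd $h$ determined by
\begin{equation}\label{eq:hheight}
\nabla h=(4\omega_0^2-KW)^{-1}Kv .
\end{equation}
Condition (H) also implies Kalman's criterion for the linearized motion in this sector. We can therefore add finitely many smooth bumps in $(0,\tau)$ to any smooth ramp, such that the state at time $\tau$ has an invertible derivative with respect to their amplitudes. The implicit function theorem then supplies a ramp of size $O(A)$ that lands exactly on the orbit.

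{\it Growth rate.}---
Insert the reference trajectory into Eq.~(\ref{eq:E2}), and take $f=-\sin2\omega_0t$. On the plasma mode, the coefficient of $A$ is
\[
\tfrac12f\,(\gamma_K\pi_0^2+\gamma_Wq_0^2)-\dot f\,\gamma_I\,q_0\pi_0 .
\]
Here $\gamma_I=\sum_{\rm links}h\,[\nu_0/p^0]\,\nabla\vartheta_0$, while $\gamma_K$ and $\gamma_W$ are the derivatives of $\vartheta_0\cdot K\vartheta_0$ and $\nu_0\cdot W\nu_0$ as $p^0$ moves along $\nabla h$, at fixed mode functions. Substitute $q_0=X\cos\omega_0t+P\sin\omega_0t$ and $\pi_0=P\cos\omega_0t-X\sin\omega_0t$. The time average is $\gamma XP$, with
\begin{equation}\label{eq:gamma}
\gamma=\tfrac14(\gamma_K-\gamma_W)+\omega_0\gamma_I .
\end{equation}
If $\gamma<0$, we reverse the sign of $f$. We assume:

(G) $\gamma\ne0$.

(N) $\omega_j+\omega_k=2\omega_0$ only for $j=k=0$, and no $\omega_j$ equals $3\omega_0$.

A $\tau$-periodic linear canonical transformation $1+O(A)$ removes all nonresonant first-order terms. By (N), the remaining ones are $A|\gamma|XP$ and terms $a_j^*a_k$ with $j,k\neq0$. The latter conserve $\sum_{j\ne0}|a_j|^2$. The one-period propagator is thus conjugate to
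\[
\big[-{\rm diag}(e^{A|\gamma|\tau},e^{-A|\gamma|\tau})\oplus Q\big]+O(A^2),
\]
with $Q$ orthogonal. The bracketed matrix is normal, and its largest eigenvalue in modulus is isolated by a gap of order $A$. Perturbation theory for normal matrices gives a simple real multiplier $-e^{\lambda\tau}$ with $\lambda=A|\gamma|+O(A^2)$. Its spectral projector is within $O(A)$ of the projector onto $q_0$. All other multipliers have modulus at most $1+O(A^2)<e^{\lambda\tau/2}$.

By Floquet's theorem, the linear propagator from time zero is $\Pi(t)e^{Bt}$, with $B$ real, $\Pi(0)=1$, and $\Pi$ of period $2\tau$ for $t\ge\tau$. The ramp changes the projector only by $O(A)$. Let $\chi$ and $\ell$ be the right and left eigenvectors of $B$ for $\lambda$, normalized by $\ell\cdot\chi=1$ and $\ell\cdot\xi=z_0q_0+O(A)$. Choose an inner product in which $\chi$ is orthogonal to $\ker\ell$ and $(\zeta,B\zeta)\le\frac\lambda2|\zeta|^2$ on $\ker\ell$. Then $(\zeta,B\zeta)\le\lambda|\zeta|^2$ for all $\zeta$.

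In the coordinates $\zeta=\Pi(t)^{-1}\xi$, and for $|\zeta|\le r_0$ with a small fixed $r_0$, Eq.~(\ref{eq:GP}) becomes
\begin{equation}\label{eq:zeta}
\dot\zeta=B\zeta+x_\ms(t)\beta(t)+O(|\zeta|^2+x_1^2).
\end{equation}
Here $\beta=\Pi^{-1}(0,V_0v')$, with $V_0+Af$ in place of $V_0$ for the height pump. Define $b=\ell\cdot\beta$, and let $c(t)$ be the imbalance of $\Pi(t)\chi$. Comparing with the free motion on $[0,3\tau]$ and using periodicity gives the forms of $b$ and $c$ stated in the theorem, uniformly in $t$.

{\it Generic parameters.}---
Each of (G), (N), and (H) requires that certain real-analytic functions of $(V_0,w,g)\in\mathbb R\times(0,\infty)^2$ do not vanish. For (N), take the product of all the forbidden differences. It is analytic because it is symmetric in the frequencies other than $\omega_0$. For (H), take the Kalman determinant and one such product for each multiple of $2\omega_0$. For (G) with the height pump, first clear the denominator in Eq.~(\ref{eq:hheight}). A nonzero analytic function vanishes only on a null set, so it suffices to show that none of these functions vanishes identically.

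At $V_0=0$ the modes are standing waves with kinetic energies $e_j$ and frequencies $\omega_j^2=e_j(e_j+2g/M)$. The plasma mode has $\vartheta_0\propto\sin kx$ with $k=\pi/N_x$. Both $v$ and $\cos2kx$ decrease with $|x|$, and the latter sums to zero. Hence
\begin{equation}\label{eq:cheb}
\sum_xv(x)\cos2kx>0 .
\end{equation}

For (G), let $\cS=\sum_{x\text{ links}}h\sin2kx$, and omit the positive normalization of the mode. Using $\nu_0/p^0=2e_0\vartheta_0/\omega_0$ and summation by parts,
\begin{gather*}
\gamma_K=e_0\cS\sin2k,\qquad \omega_0\gamma_I=e_0\cS\sin k,\\
\gamma_W=(2e_0/\omega_0)^2\,e_0\cS\,(\sin k+\tfrac14\sin2k).
\end{gather*}
Therefore
\begin{equation}
\gamma=e_0\cS\,(\sin k+\tfrac14\sin2k)\,(1-e_0^2/\omega_0^2).
\end{equation}
The last factor is positive for $g>0$. For the shaped pump, $\cS>0$ by the sign of $h$. For the height pump, $2\cS\sin k=\sum_\br(\nabla h)\cos2kx$, which is nonzero by Eqs.~(\ref{eq:hheight}) and (\ref{eq:cheb}).

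For (N) and (H), suppose that $\omega_j=n\omega_0$ for all $g$, with $n\ge2$. The limits $g\to0$ and $g\to\infty$ would give both $e_j=ne_0$ and $e_j=n^2e_0$, which is impossible. Likewise, $\omega_j+\omega_k=2\omega_0$ for all $g$ would give $e_j+e_k=2e_0$ and $\sqrt{e_j}+\sqrt{e_k}=2\sqrt{e_0}$, hence $e_j=e_k=e_0$. Apart from the plasma mode, this can hold for only one mode, which is uniform in $x$. This case occurs for $N_y=2N_x$, the geometry of Ref.~\cite{SAM}.

The barrier lifts that degeneracy. Both modes are simple in their symmetry sectors. At $g=0$ the transverse frequency is independent of $V_0$, whereas $\partial\omega_0/\partial V_0=-N_x^{-1}\sum_xv\cos2kx\ne0$ at $V_0=0$. By continuity the first-order splitting persists for small $g$. Thus (N) holds for a small generic $g$ and small $V_0\ne0$.

Finally, the even modes $\cos2mkx$ with $1\le m<N_x/2$ have distinct frequencies. As $w\to0$, their overlaps with $v/v(\frac12)$ tend to a multiple of $\cos mk\ne0$. This completes the check of (H).

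{\it Exact phase-space equation.}---
For a real function $F$ of the unit vector $\psi$, invariant under a global phase, define
\[
T_F=\int F(\psi)\,|\psi^{\otimes N}\rangle\langle\psi^{\otimes N}|\,\md\psi,\qquad T_1=1 .
\]
The Husimi average is $\bE F=\langle T_F\rangle$. Since $T_F$ is a compression of multiplication by $F$,
\begin{equation}\label{eq:Kad}
T_F^2\le T_{F^2}.
\end{equation}
With $\epsilon=1/(N+M)$, antinormal ordering gives
\begin{gather}
T_{\psi^\dagger O\psi}=\epsilon\,(\hat\psi^\dagger O\hat\psi+{\rm Tr}\,O),\label{eq:one}\\
\bE\,(1-|\langle\psi^0,\psi\rangle|^2)^2=\frac{\langle(\hat N_++M-1)(\hat N_++M)\rangle}{(N+M)(N+M+1)}.\label{eq:init}
\end{gather}
The last expression is at most $s^4$, and $\epsilon\le s^2$.

The Husimi distribution obeys an exact second-order equation \cite{TWK}. We use it in the form
\begin{equation}\label{eq:exact}
i[\hat H,T_F]=T_{(\cL+\epsilon D)F}.
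\end{equation}
Here $\cL$ generates the flow (\ref{eq:GP}), and
\[
D=\frac{ig}{2}\sum_\br\psi_\br^2\,\partial_{\psi_\br}^2+{\rm c.c.}
\]
acts on $F$ extended to be homogeneous of degree zero.

To check Eq.~(\ref{eq:exact}), consider the Glauber function $\langle\alpha|\hat\rho|\alpha\rangle$. Apply $\hat\psi^\dagger\hat\rho\to\alpha^*$ and $\hat\psi\hat\rho\to\alpha+\partial_{\alpha^*}$, and integrate by parts. Dropping a global phase rotation, the generator acting on $F$ is
\begin{align*}
\sum_\br\Big\{&-i\big[(-J\Delta+V+U|\alpha_\br|^2)\alpha\big]_\br\,\partial_{\alpha_\br}\\
&+\tfrac{iU}{2}\,\alpha_\br^2\,\partial_{\alpha_\br}^2\Big\}+{\rm c.c.}
\end{align*}
At fixed $N$, the norm $|\alpha|^2$ is independent of the direction of $\alpha$ and has mean $N+M$. Averaging over it gives Eq.~(\ref{eq:exact}). For a classical ensemble we set $\epsilon=0$ and $T_F=F$ below.

{\it Nonlinear estimate.}---
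Let $r=|\zeta|$ and $d=\min(r,r_0)$, with $d=r_0$ outside the coordinate patch. Equation~(\ref{eq:zeta}) gives
\[
\dot r\le\lambda r(1+ar)+Cx_1
\]
for some constant $a$. The function $\Phi_0=r^4/(1+ar)^4$ satisfies $\lambda r(1+ar)\Phi_0'=4\lambda\Phi_0$ exactly.

Take a smooth nonincreasing cutoff $\eta(r)$, equal to one near zero and vanishing near and beyond $r_0$. Set $\Phi(r)=\int_0^r\eta\,\Phi_0'$. Then $\Phi\ge\eta\Phi_0$, so
\[
\lambda r(1+ar)\Phi'\le4\lambda\Phi .
\]
The function $\Phi$ extends as a constant to a $C^2$ function on the whole phase space. It lies between $C^{-1}d^4$ and $Cd^4$. Its first derivatives are $O(d^3)$ and its second derivatives are $O(d^2)$.

For $m=\bE\Phi$, Eq.~(\ref{eq:exact}) and H\"older's inequality give
\begin{equation}
\dot m\le4\lambda m+Cx_1m^{3/4}+C\epsilon\,m^{1/2}.
\end{equation}
Put $Y=e^{-\lambda t}m^{1/4}$. Whenever $Y>\sqrt\epsilon$, we have $\dot Y\le C(x_1+\sqrt\epsilon)e^{-\lambda t}$. Equation~(\ref{eq:init}) gives $Y(0)\le Cs$. Hence $Y\le C(s+x_1)$ for all times, that is,
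\begin{equation}\label{eq:moment}
\bE\,d^4\le C\sigma^4 .
\end{equation}
The exponent here is exactly the linear rate $\lambda$, which is why the constants do not grow with the gain.

For small $A$ and $r_0$, a defect requires $d=r_0$. Markov's inequality then proves (b). In the classical case, apply Eq.~(\ref{eq:moment}) to each trajectory separately. A defect before time $t$ requires
\[
\sqrt\cG\,\big[(1-|\langle\psi^0,\psi(0)\rangle|^2)^{1/2}+x_1\big]\ge C^{-1}.
\]
Markov's inequality now proves the defect bound in (c).

{\it Input-output relation.}---
The last step is a Duhamel argument of the kind used in proofs of nonlinear instability \cite{Grenier}, applied here to operators. The function $\tilde\zeta=\eta(r)\zeta$ is globally defined. By Eq.~(\ref{eq:zeta}),
\[
(\partial_t+\cL+\epsilon D)\tilde\zeta=B\tilde\zeta+x_\ms\beta+F,
\]
with $|F|\le C(d^2+x_1^2+\epsilon)$. This bound includes the region where $\eta\neq1$, because $d$ is bounded below there.

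Let $\hat\zeta(t)$ and $\hat F(t)$ be the Heisenberg operators of $T_{\tilde\zeta}$ and $T_F$. Equation~(\ref{eq:exact}) gives
\begin{equation}\label{eq:Duh}
\hat\zeta(t)=e^{Bt}\hat\zeta(0)+\int_0^te^{B(t-t')}\big[x_\ms\beta+\hat F\big](t')\,\md t'.
\end{equation}
By Eqs.~(\ref{eq:Kad}) and (\ref{eq:moment}), $\|\hat F(t')\|\le C\sigma(t')^2$. Its contribution to Eq.~(\ref{eq:Duh}) is therefore at most
\[
C\int_0^te^{\lambda(t-t')}\sigma(t')^2\,\md t'\le C\sigma(t)^2/\lambda .
\]
The components of the other two terms in $\ker\ell$ are at most $Ce^{\lambda t/2}(s+x_1)=C\sigma\cG^{-1/4}$. Their component along $\chi$ is $\sqrt\cG$ times the bracket in Eq.~(\ref{eq:IO}), with $\ell\cdot\hat\zeta(0)$ in place of $\hat X$.

It remains to identify the observables. There is a unique matrix $O=|\phi\rangle\langle\psi^0|+{\rm H.c.}$ with $\phi\perp\psi^0$ and $\psi^\dagger O\psi=\ell\cdot\tilde\zeta+O(d^2)$ at $t=0$. Define $\hat X=\hat\psi^\dagger O\hat\psi/N$. Equations~(\ref{eq:Kad}) and (\ref{eq:one}) give $\|\hat X-\ell\cdot\hat\zeta(0)\|\le Cs^2$, and $\sqrt\cG s^2\le\sigma^2$.

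Likewise $\hat z=(1+M/N)T_z$. The reference trajectory has $z=0$, so $z$ equals the imbalance of $\Pi(t)\tilde\zeta$ up to $O(d^2)$. These replacements cost at most $C\sigma^2$. This proves Eqs.~(\ref{eq:IO}) and (\ref{eq:R}) in both the quantum and classical cases, and completes the proof of the theorem.

{\it Spectral gain.}---
To prove Eq.~(\ref{eq:Gs}), let $Z$ be the modulus of the average of $z(t')e^{-i\omega_\ms t'}$ over $[t-1/\lambda,t]$. Then $S_\omega=Z^2/\lambda$. Choose $t$ so that $\sqrt\cG x_1=\sigma_0$, a small constant. Thus $t=O(\ln x_1^{-1})$, and no defect forms.

With the pump on, Eq.~(\ref{eq:band}) has modulus $x_1[b_0/4\lambda+O(1)]$. The window average of $e^{\lambda(t'-t)}c(t')e^{-i\omega_\ms t'}$ has modulus $|1-e^{-1+i}|/\sqrt8+O(A)$. Equations~(\ref{eq:IO}) and (\ref{eq:R}) then give
\[
Z\ge C^{-1}\sigma_0-C\sigma_0(\sigma_0+\cG^{-1/4}).
\]
For small $\sigma_0$, this is bounded below by a positive constant as $x_1\to0$.

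Without the pump, the linear response is
\[
z=\frac{b_0x_1}{2\lambda}(\sin\omega_0t'-\sin\omega_\ms t')+O(x_1),
\]
with the last term uniform in $A$ by (N). The unpumped propagator is bounded, so nonlinear corrections are at most $Cx_1^2t$ and are negligible. The window average of $e^{-i\lambda t'}$ has modulus $2\sin\frac12<1$. Hence $C^{-1}x_1\le Z\le Cx_1$ without the pump, for small $A$. Together with $Z\le1$, which holds for any pump, these bounds prove Eq.~(\ref{eq:Gs}).

{\it Ceiling of the circuit model.}---
For a small signal, the circuit model of Ref.~\cite{SAM} is
\[
\dot\phi+a(t)\phi\propto\cos\omega_\ms t,\qquad a=\omega_c(1+A_\md\sin\omega_\md t),
\]
with $0\le A_\md<1$ and output $-\dot\phi$. Its Green function is positive. The response to $e^{i\omega_\ms t}$ is therefore bounded in modulus by the periodic solution of $\dot\phi_0+a\phi_0=1$.

Multiplying this equation by $\phi_0$ and averaging over time gives $\overline{\phi_0}=\overline{a\phi_0^2}$. The Cauchy-Schwarz inequality gives $\overline{\phi_0}^{\,2}\le\overline{a\phi_0^2}\;\overline{a^{-1}}$, so
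\[
\overline{\phi_0}\le\overline{a^{-1}}=\frac{1}{\omega_c\sqrt{1-A_\md^2}} .
\]
If $2\omega_\ms$ is not a multiple of $\omega_\md$, this bounds the amplitude of the signal line. Without the pump that amplitude is $(\omega_c^2+\omega_\ms^2)^{-1/2}$. The squared ratio gives Eq.~(\ref{eq:ceiling}). The value quoted in the main text uses $\omega_c=1.35\times10^5\,{\rm s}^{-1}/59.8$ and $\omega_\ms=2\pi\times30$~Hz from Ref.~\cite{SAM}.

\end{document}
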